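\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\noindent{\Large\bf Positivity and Adams operations for a cyclic $p$-group}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:} We give a short proof of the theorems of Bryant and
Johnson on the Adams operations $\psi^n$, with $p\nmid n$, on the Green
ring of a cyclic $p$-group in characteristic $p$: the recursion for
$\psi^n$, and the fact that $\psi^n$ takes each indecomposable to an
alternating sum of indecomposables. The latter follows from a chain of
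inequalities, with no division into cases. Kouwenhoven's theorem on
exterior powers is not needed.

\medskip\noindent
{\bf Keywords:} Adams operation, Green ring, cyclic $p$-group, positivity

\section{Introduction}

Throughout, $K$ is a field of prime characteristic $p$ and $C$ is a
cyclic group of order $p^\nu$. The Green ring of $C$ over $K$ has a
$\Z$-basis formed by the indecomposable modules $V_1,\dots,V_{p^\nu}$,
where $\dim V_r=r$. Its multiplication was found by Green~\cite{Gr}.
Exterior and symmetric powers in this ring are harder to describe: see
Almkvist and Fossum~\cite{AF}, Kouwenhoven~\cite{Ko}, Hughes and
Kemper~\cite{HK}, and Nam and Oh~\cite{NO}.

The Adams operations $\psi^n$ are better behaved. For $p\nmid n$, Bryant
and Johnson obtained a recursion for $\psi^n(V_s)$
\cite[Theorem 4.7]{BJ}, and used it to show that
\begin{equation}\label{alt}
\psi^n(V_s)=V_{j_1}-V_{j_2}+\cdots\pm V_{j_l},
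\qquad j_1>j_2>\cdots>j_l\geq1,
\end{equation}
with a bound on the subscripts and a rule for their parity
\cite[Theorem 5.1]{BJ}. Their sequel~\cite{BJ2} builds on this work to
study arbitrary $n$. Our purpose is to give simpler proofs of the two
theorems, which appear in full as Theorems~\ref{recursion}
and~\ref{main} below.

The proof in~\cite{BJ} is the only earlier one known to us. It starts
from Kouwenhoven's calculation of the exterior powers of generators of
the Green ring \cite[Theorem 3.5]{Ko} and from a relation of Hughes and
Kemper in an extension ring \cite[Theorem 4.2]{HK}. It reaches
\eqref{alt} by establishing two reciprocity laws and then sorting and
cancelling the terms of the recursion, in one way for $n$ even and in
another for $n$ odd.

We work instead in the basis of differences $D_i=V_i-V_{i-1}$, where
\eqref{alt} says that every coordinate of $\psi^n(V_s)$ is $0$ or $1$.
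Each step of the recursion adds an element with non-negative
coordinates. Hence $\psi^n(V_s)$ belongs to an increasing chain lying
between $0$ and the regular module, all of whose coordinates are $1$.
This is the whole of the argument for \eqref{alt}. The same basis allows
us to find $\psi^n$ on the generators directly
(Proposition~\ref{generator}): for prime $n$ the value is known modulo
$n$, and it is so short a vector that this leaves only one possibility.
We quote just two results, both also used in~\cite{BJ}. They are Green's
multiplication formula and the formal properties of $\psi^n$ that hold
for every group.

Up to sign, the $D_i$ are the basis elements used by Han and
Monsky~\cite{HM} in the study of Hilbert--Kunz functions; see
Meng~\cite{Me} for a recent application to the Green ring. The inner
product for which they are orthonormal is that of Benson and
Parker~\cite{BP}. From~\cite{BJ} we retain the idea of obtaining the
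recursion by applying $\psi^n$ to Dickson polynomials in a generator, and
also the parity count in Theorem~\ref{main}(ii).

\section{Preliminaries}

Modules are finite-dimensional and are identified with their classes in
the Green ring. We have $V_r=K[x]/(x^r)$, with a generator of $C$ acting
as $1+x$, and we put $V_0=0$. For $0\leq m\leq\nu$, the span $R_{p^m}$ of
$V_1,\dots,V_{p^m}$ is the Green ring of the quotient of $C$ of order
$p^m$. Dimension gives a ring homomorphism $\delta:R_{p^\nu}\to\Z$.

Let $P_n\in\Z[e_1,\dots,e_n]$ be the polynomial that expresses the $n$th
power sum in terms of the elementary symmetric functions. For a module
$V$, put
\[
\psi^n(V)=P_n(\Lambda^1(V),\dots,\Lambda^n(V)).
\]
Equivalently,
$\sum_{n\geq1}(-1)^{n-1}\psi^n(V)t^n/n=\log\sum_{i\geq0}\Lambda^i(V)t^i$.
Thus $\psi^n$ is additive on direct sums and extends to a $\Z$-linear map
of $R_{p^\nu}$ preserving each $R_{p^m}$. The next result, valid for
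every group, is contained in \cite[Theorem 5.4]{Br}; see
also~\cite{Be}.

\begin{proposition}\label{formal}
If $p$ divides neither $n$ nor $n'$, then $\psi^n$ is a ring endomorphism
and $\psi^n\circ\psi^{n'}=\psi^{nn'}$. Moreover, $\psi^n$ agrees with the
Adams operation defined by symmetric powers.
\end{proposition}

We also need three standard consequences of the definition.

\begin{lemma}\label{basic}
Let $0\leq m\leq\nu$ and $W\in R_{p^m}$. Then

{\rm(i)} $\delta(\psi^n(W))=\delta(W)$ for all $n$;

{\rm(ii)} $\psi^\ell(W)\equiv W^\ell\pmod{\ell R_{p^m}}$ for every prime
$\ell$;

{\rm(iii)} $\psi^n(V_{p^m})=V_{p^m}$ if $p\nmid n$.
\end{lemma}

\begin{proof}
For a module of dimension $d$, we obtain (i) by evaluating the power sum
in $d$ variables at $(1,\dots,1)$. We obtain (ii) from
$P_\ell\equiv e_1^\ell\pmod\ell$, which restates
$\sum x_i^\ell\equiv(\sum x_i)^\ell$. Both statements extend additively
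to all $W$.

If $p\nmid i$, a group of order $p^m$ acts freely by translation on its
$i$-element subsets. So $\Lambda^i(V_{p^m})$ is a free module for this
group, and lies in the ideal $\Z V_{p^m}$ of $R_{p^m}$. When $p\nmid n$,
every monomial of $P_n$ involves some $e_i$ with $p\nmid i$. Hence
$\psi^n(V_{p^m})\in\Z V_{p^m}$, and (iii) follows from (i).
\end{proof}

\section{Values on generators}

Fix $m$ with $0\leq m<\nu$, and write
\[
q=p^m,\qquad N=pq,\qquad X=V_{q+1}-V_{q-1}.
\]
Green's formula \cite[(2.3a)--(2.3c)]{Gr} states that
\[
XV_r=\begin{cases}
V_{r+q}-V_{q-r} & \text{if } 0\leq r\leq q,\\
V_{r+q}+V_{r-q} & \text{if } q\leq r\leq N-q,\\
2V_N-V_{2N-r-q}+V_{r-q} & \text{if } N-q\leq r\leq N.
\end{cases}
\]
To merge these cases, define $U_r\in R_N$ for all $r\in\Z$ by
\[
U_r=V_r\quad(0\leq r\leq N),\qquad U_{-r}=-U_r,\qquad
U_{r+2N}=U_r+2V_N.
\]
In particular $U_r+U_{2N-r}=2V_N$. The formula now reads
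\begin{equation}\label{green}
XU_r=U_{r+q}+U_{r-q}.
\end{equation}
It holds for all $r\in\Z$, since each side is odd in $r$ and increases by
$4V_N$ when $r$ increases by $2N$.

For $j\in\Z$, let $g_j\in\Z[t]$ be the Dickson polynomial determined by
$g_j(z+z^{-1})=z^j+z^{-j}$, and put $G_j=g_j(X)$. Note that
$g_j(g_n(t))=g_{jn}(t)$, and that $g_\ell(t)\equiv t^\ell\pmod\ell$ for
$\ell$ prime. The following lemma extends \cite[Proposition 4.2]{BJ} to
all subscripts.

\begin{lemma}\label{shift}
For all $j,r\in\Z$,
\[
G_jU_r=U_{r+jq}+U_{r-jq}=U_{jq+r}-U_{jq-r}.
\]
Also, $G_j=G_{j'}$ whenever $j\equiv\pm j'\pmod{2p}$.
\end{lemma}

\begin{proof}
Map $\Z[z,z^{-1}]$ linearly onto $R_N$ by $z^r\mapsto U_r$. By
\eqref{green}, multiplication by $z^q+z^{-q}$ induces multiplication by
$X$. Hence multiplication by $g_j(z^q+z^{-q})=z^{jq}+z^{-jq}$ induces
multiplication by $G_j$, which is the first statement. For $r=1$ it gives
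$G_j=U_{1+jq}+U_{1-jq}$, and this is unchanged when $j$ is replaced by
$-j$ or by $j+2p$.
\end{proof}

Put $D_i=U_i-U_{i-1}$ for $i\in\Z$. Then $V_r=D_1+\cdots+D_r$ for
$1\leq r\leq N$, so $D_1,\dots,D_N$ form a $\Z$-basis of $R_N$, with
$D_1=1$ and $\delta(D_i)=1$. Since $D_{1-i}=D_i=D_{i+2N}$, \emph{every}
$D_i$ is a member of this basis. By Lemma~\ref{shift},
\begin{equation}\label{GD}
G_jD_i=D_{i+jq}+D_{i-jq}.
\end{equation}
For $c\in\Z$, let $\gamma(c)$ be the element of $\{0,\dots,p\}$ congruent
to $\pm c$ modulo $2p$. Thus $G_c=G_{\gamma(c)}$, and
$1\leq\gamma(c)\leq p-1$ if $p\nmid c$.

\begin{proposition}\label{generator}
If $p\nmid n$, then $\psi^n(G_j)=G_{jn}$ for all $j$.
\end{proposition}

\begin{proof}
By Proposition~\ref{formal} and the identity $g_j(g_n(t))=g_{jn}(t)$, it
is enough to prove that $\psi^\ell(X)=G_\ell$ for each prime $\ell\neq p$.
Write $Y=\psi^\ell(X)=\sum_{i=1}^Nc_iD_i$, with $c_i\in\Z$.

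Let $\varepsilon:R_N\to\Z$ be the linear map taking a module to the
dimension of its fixed subspace. As $V_r$ is self-dual,
\[
\varepsilon(V_rV_s)=\dim\mathrm{Hom}_{KC}(V_r,V_s)=\min(r,s).
\]
This says that $D_1,\dots,D_N$ are orthonormal for the form
$(A,B)\mapsto\varepsilon(AB)$. Multiplication by $Y$ therefore has the
real symmetric matrix $(\varepsilon(YD_iD_j))$. On applying $\psi^\ell$
to $g_{2p}(X)=G_0=2$ we find that $g_{2p}(Y)=2$. So if an eigenvalue is
written as $z+z^{-1}$, with $z\in\mathbb{C}$, then $z^{2p}=1$. Thus all
the eigenvalues lie in $[-2,2]$, and $Y=YD_1$ has length at most $2$:
\[
c_1^2+\cdots+c_N^2\leq4.
\]

Now put $a=\gamma(\ell)q$, so that $1\leq a<N$. By Lemmas~\ref{basic}(ii)
and~\ref{shift},
\[
Y\equiv X^\ell\equiv G_\ell=V_{a+1}-V_{a-1}=D_a+D_{a+1}
\pmod{\ell R_N}.
\]
Hence $c_a$ and $c_{a+1}$ are both non-zero, and the inequality forces
$|c_i|\leq1$ for every $i$. The remaining $c_i$ are multiples of $\ell$,
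so they vanish. Finally $c_a+c_{a+1}=\delta(Y)=2$ by
Lemma~\ref{basic}(i). Therefore $c_a=c_{a+1}=1$ and $Y=G_\ell$.
\end{proof}

\section{Recursion}

We keep the notation of Section 3, and let $n$ be a positive integer with
$p\nmid n$. Given $s\in\{1,\dots,N\}$, write $s=kq+r$ with
$0\leq k\leq p-1$ and $1\leq r\leq q$. For $j=0,\dots,p$, put
\[
r_j=\begin{cases}
r & \text{if } j\equiv k\pmod2,\\
q-r & \text{otherwise,}
\end{cases}
\qquad s_j=jq+r_j,\qquad A_j=\psi^n(U_{s_j}).
\]
Thus $A_0=\psi^n(V_{r_0})$ and $A_k=\psi^n(V_s)$. For $j\geq1$ we have
$s_{j-1}=jq-r_j$, so $U_{s_j}-U_{s_{j-1}}=G_jV_{r_j}$ by
Lemma~\ref{shift}. Applying the endomorphism $\psi^n$ and using
Proposition~\ref{generator}, we obtain
\begin{equation}\label{step}
A_j-A_{j-1}=G_{jn}\,\psi^n(V_{r_j})\qquad(1\leq j\leq p).
\end{equation}
Both theorems come from this equation. For $1\leq i\leq p-1$, let
$\theta_{iq}:R_q\to R_N$ be the linear map with
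$\theta_{iq}(V_a)=V_{iq+a}-V_{iq-a}$, and let $\theta_0$ be the inclusion.

\begin{theorem}[{\cite[Theorem 4.7]{BJ}}]\label{recursion}
With the above notation,
\[
\psi^n(V_s)=\sum_{j=0}^k\theta_{\gamma(jn)q}\bigl(\psi^n(V_{r_j})\bigr).
\]
\end{theorem}

\begin{proof}
Sum \eqref{step} over $j=1,\dots,k$. For these $j$ we have $p\nmid jn$,
and Lemma~\ref{shift} shows that multiplication by
$G_{jn}=G_{\gamma(jn)}$ acts on $R_q$ as $\theta_{\gamma(jn)q}$.
\end{proof}

As an illustration, let $p=5$ and $n=3$. With $q=1$ the theorem gives
$\psi^3(V_2)=V_4-V_2$ and $\psi^3(V_3)=V_5-V_3+V_1$. With $q=5$ it then
gives
\begin{align*}
\psi^3(V_7)&=\theta_{15}(\psi^3(V_2))+\psi^3(V_3)\\
&=V_{19}-V_{17}+V_{13}-V_{11}+V_5-V_3+V_1\\
&=(D_{19}+D_{18})+(D_{13}+D_{12})+(D_5+D_4)+D_1.
\end{align*}

\section{The alternating form}

\begin{theorem}[{\cite[Theorem 5.1]{BJ}}]\label{main}
Suppose that $p\nmid n$ and $1\leq s\leq p^\lambda$, where
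$0\leq\lambda\leq\nu$.

{\rm(i)} We have $\psi^n(V_s)=V_{j_1}-V_{j_2}+\cdots\pm V_{j_l}$ for some
integers $p^\lambda\geq j_1>\cdots>j_l\geq1$.

{\rm(ii)} Each $j_i$ is congruent to $n(s-1)+1$ modulo $2$. That is,
$j_i$ is odd when $n$ is even, and has the parity of $s$ when $n$ is odd.
\end{theorem}

\begin{proof}
Write $A\leq B$ if $B-A$ has non-negative coordinates in the basis
$\{V_i-V_{i-1}\}$ of $R_{p^\nu}$. For (i) it suffices to prove that
\begin{equation}\label{between}
0\leq\psi^n(V_s)\leq V_{p^\lambda}.
\end{equation}
Indeed, $\psi^n(V_s)$ is then the sum of the elements $V_i-V_{i-1}$ over a
subset of $\{1,\dots,p^\lambda\}$. Each maximal run $b+1,\dots,a$ of
consecutive integers in this subset contributes $V_a-V_b$, and listing
the runs in decreasing order gives (i), once any term $V_0$ is dropped.

We prove \eqref{between} and (ii) by induction on $\lambda$. For
$\lambda=0$ they hold because $\psi^n(V_1)=V_1$. Let $\lambda\geq1$, and
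use the notation of Section 4 with $N=p^\lambda$.

Since $0\leq r_j\leq q$, induction gives $\psi^n(V_{r_j})\geq0$. By
\eqref{GD}, multiplication by $G_{jn}$ preserves non-negativity in $R_N$.
Hence \eqref{step} yields
\[
0\leq A_0\leq A_1\leq\cdots\leq A_{p-1}\leq A_p.
\]
But $s_{p-1}+s_p=2N$, so $A_{p-1}+A_p=\psi^n(2V_N)=2V_N$ by
Lemma~\ref{basic}(iii). Therefore $0\leq A_k\leq A_{p-1}\leq V_N$, which
is \eqref{between}.

By Theorem~\ref{recursion}, each subscript occurring in $\psi^n(V_s)$ has
the form $\gamma(jn)q\pm a$, where $V_a$ occurs in $\psi^n(V_{r_j})$. By
induction, this is congruent modulo $2$ to
\[
jnq+n(r_j-1)+1=n(s_j-1)+1.
\]
As $s_j-s_{j-1}=2r_j$, every $s_j$ has the parity of $s_k=s$. This proves
(ii).
\end{proof}

The periodicity and reciprocity results that serve as steps in the
original proof \cite[Theorem 3.3, Propositions 3.6 and 3.7, and
Corollary 5.2]{BJ} can now be read off.

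\begin{corollary}
Suppose that $p\nmid n$. Let $N=p^\lambda$ with $1\leq\lambda\leq\nu$,
and let $1\leq s\leq N$.

{\rm(i)} We have $\psi^n=\psi^{\gamma(n)}$.

{\rm(ii)} If $n$ is even, then $\psi^n(V_{N-s})=V_N-\psi^n(V_s)$.

{\rm(iii)} If $n$ is odd, write
$\psi^n(V_s)=V_{j_1}-V_{j_2}+\cdots+V_{j_l}$ with $l$ odd, appending
$V_0$ if necessary. Then
$\psi^n(V_{N-s})=V_{N-j_1}-V_{N-j_2}+\cdots+V_{N-j_l}$.
\end{corollary}

\begin{proof}
The recursion of Theorem~\ref{recursion} is the same for $n$ as for
$\gamma(n)$, which gives (i). By Lemma~\ref{shift},
$G_pV_a=2(V_N-V_{N-a})$ for $0\leq a\leq N$. Taking $a=s$ and applying
$\psi^n$, we get
\[
G_{pn}\,\psi^n(V_s)=2\bigl(V_N-\psi^n(V_{N-s})\bigr).
\]
Now (ii) and (iii) follow, because $G_{pn}=2$ for $n$ even and
$G_{pn}=G_p$ for $n$ odd.
\end{proof}

\end{document}
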